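\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Kk}{{\mathcal K}}
\newcommand{\bK}{{\bf K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rd}{{\rm d}}
\newcommand{\rT}{{\rm T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\less}{\smallsetminus}
\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\NI}{\noindent}
\newcommand{\MS}{\medskip}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\it #2}\par\smallskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
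\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[The classification of Kuranishi atlases]{The classification of smooth Kuranishi atlases by their fundamental class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDuff and Wehrheim associate to an oriented, additive weak Kuranishi atlas with trivial isotropy on a compact space $X$ a cobordism class of manifolds and a class in rational \v{C}ech homology. We determine all concordance invariants of such atlases, assuming neither additivity nor orientability. Concordance classes of atlases on $X$ correspond bijectively to isomorphism classes of pairs that consist of a virtual vector bundle $\eta$ on $X$ and an element of the $\eta$-twisted Steenrod stable homotopy group of $X$.

We also decide when two atlases bound an atlas on a prescribed cobordism. Both results hold equivariantly for every compact Lie group, and for atlases with finite isotropy on a prescribed orbispace.
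\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Kuranishi atlas describes a compact space $X$, typically a moduli space of holomorphic curves, by finitely many compatible finite dimensional reductions. Its purpose is to give $X$ a fundamental class. The regularization theorem of McDuff and Wehrheim \cite[Theorem~B]{MW} does this for an oriented, additive weak atlas of dimension $d$ with trivial isotropy. It produces a cobordism class of closed manifolds, the virtual moduli cycle (VMC), and a virtual fundamental class (VFC) in $\check H_d(X;\Q)$. Both are invariant under concordance, that is, they agree for the two ends of an atlas on $[0,1]\times X$. More generally, an atlas on a cobordism $Y$ makes the VFCs of its two ends homologous in $Y$.

We refine these invariants to one for which the converse statements hold, and we show that all of its values occur. We allow a compact Lie group $G$ to act on the atlases; the setting of \cite{MW} is the case of trivial $G$. The invariant lies in a group $\Pi(X,\eta)$ that depends on a virtual vector bundle $\eta$ over $X$ and is defined in \S\ref{ss:cyc}. If $G$ is trivial and $X$ is a finite complex, this is the stable homotopy group $\pi_0(X^{-\eta})$ of the Thom spectrum, or equivalently the bordism group of closed manifolds $q:M\to X$ with a stable isomorphism $\rT M\cong q^*\eta$. For general $X$ it is the corresponding Steenrod homology group.

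\MS\NI{\bf Theorem A.} {\it Let $X$ be a compact $G$-space that embeds in a representation of $G$. Every $d$-dimensional weak Kuranishi atlas $\Kk$ on $X$ determines a virtual bundle $\rT_\Kk$ of rank $d$ and a {\bf fundamental class} $[\Kk]\in\Pi(X,\rT_\Kk)$. The pair $(\rT_\Kk,[\Kk])$ is well defined up to stable isomorphism and has the following properties.
\begin{enumerate}
\item[(i)] Two atlases are concordant if and only if their pairs are isomorphic. If both atlases are additive, then the concordance can be chosen additive.
\item[(ii)] Every pair $(\eta,c)$ with $\eta$ of rank $d$ and $c\in\Pi(X,\eta)$ is the pair of an atlas on $X$ with a single chart.
\end{enumerate}
Thus there is a bijection
$$
\frac{\{\text{$d$-dimensional weak atlases on $X$}\}}{\text{concordance}}
\;\cong\;
\bigsqcup_{\eta\in KO_G(X),\ {\rm rk}\,\eta=d}\Pi(X,\eta)\big/KO_G^{-1}(X).
$$}

The embedding hypothesis is necessary for $X$ to have any atlas, by Lemma~\ref{le:adm}. For trivial $G$ it says that $X$ is metrizable and finite dimensional. Theorem~A shows in particular that concordance of nonadditive atlases is transitive, and that every atlas is concordant to an additive one. The next result replaces $[0,1]\times X$ by an arbitrary cobordism.

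\MS\NI{\bf Theorem B.} {\it Let $Y$ be a compact collared cobordism from $X^0$ to $X^1$ that embeds in a representation of $G$, and let $\Kk^0,\Kk^1$ be $d$-dimensional weak atlases on $X^0,X^1$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a weak Kuranishi cobordism on $Y$ from $\Kk^0$ to $\Kk^1$.
\item[(ii)] There are a virtual bundle $\eta$ of rank $d$ on $Y$ and stable isomorphisms $\rT_{\Kk^\al}\cong\eta|_{X^\al}$ under which $[\Kk^0]$ and $[\Kk^1]$ have the same image in $\Pi(Y,\eta)$.
\end{enumerate}
If $\Kk^0,\Kk^1$ are additive, then the cobordism can be chosen additive.}
\MS

Both theorems also hold for oriented atlases, with oriented bundles and orientation preserving isomorphisms; see \S\ref{ss:or}. They extend as follows to the atlases with finite isotropy of \cite{MWiso}. The zero set of such an atlas is an orbispace, which by a theorem of Pardon can always be written as a quotient $[X/G]$ with $G=U(n)$.

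\MS\NI{\bf Theorem C.} {\it Let $G=U(n)$, and suppose that $G$ acts on the spaces $X$ and $Y$ above with finite stabilizers. Then Theorems~A and~B hold for $d$-dimensional weak atlases with isotropy on the orbispace $[X/G]$ and cobordisms on $[Y/G]$. Here the virtual bundles have rank $d+\dim G$, and the atlas in Theorem~A\,(ii) may have several charts.}
\MS

For trivial $G$, the VMC and VFC of an oriented atlas are images of $[\Kk]$; see Remark~\ref{rmk:MW}. The following special cases show how much these two invariants forget, and that not every homology class is a VFC.

\MS\NI{\bf Corollary D.} {\it Let $G$ be trivial, and consider oriented atlases with trivial isotropy up to oriented concordance.
\begin{enumerate}
\item[(i)] The $d$-dimensional atlases on a point are classified by the stable stem $\pi^s_d$. For $d>0$ they all have vanishing VMC and VFC.
\item[(ii)] Let $X$ be a connected, finite, oriented Poincar\'e complex of dimension $d$. The $d$-dimensional atlases on $X$ with VFC equal to $[X]$ are classified by the smooth normal invariants of $X$. In particular, such an atlas exists if and only if the Spivak fibration of $X$ reduces to a vector bundle.
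\item[(iii)] The dyadic solenoid carries continuum many classes of $0$-dimensional atlases with vanishing VMC and VFC.
\end{enumerate}}

\MS\NI{\bf Organization:}
Section~\ref{s:def} recalls atlases and introduces models, which are global zero set descriptions with merely continuous sections, and the groups $\Pi(X,\eta)$. Section~\ref{s:model} shows that two atlases bound an atlas on $Y$ exactly if their models bound a model for $Y$. Section~\ref{s:class} classifies models and proves Theorems~A and~B. Theorem~C is proven in Section~\ref{s:iso} and Corollary~D in Section~\ref{s:ex}.

\subsection{Background and relation to other work}\hspace{1mm}

\smallskip\NI{\bf Fundamental classes:}
Kuranishi structures go back to Fukaya and Ono \cite{FO}. The theorem of \cite{MW} was extended to finite isotropy in \cite{MWiso}. Pardon \cite[\S5.4]{P1} lifted the VFC of an implicit atlas to Steenrod homology. Classes in generalized homology theories, twisted by the virtual tangent bundle, appear in the work of Abouzaid--Blumberg \cite{AB} and Abouzaid--McLean--Smith \cite{AMS}. So the existence of a class like $[\Kk]$ is not the new part of Theorem~A.

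\smallskip\NI{\bf Global charts and bordism:}
Spivak \cite{Sp} and Joyce \cite{J1} showed that a compact derived manifold is the zero set of a single section, and that derived bordism agrees with classical bordism. Joyce \cite{J2} also converts weak atlases into objects of his theory. McDuff \cite{Mc} builds a single topological chart, branched in the presence of isotropy, from an additive atlas. Global charts for derived orbifolds follow from \cite{P2}.

The result closest to ours is Pardon's Pontryagin--Thom isomorphism \cite{P3}. For finite orbi-CW-complexes it identifies twisted stable homotopy with the bordism of derived orbifold charts with a prescribed virtual tangent bundle, and he points out that this is where fundamental classes naturally lie. In all of these bordism theories the zero set of a cycle or a bordism is arbitrary, and merely maps to the given space.

\smallskip\NI{\bf What is added here:}
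In a concordance or Kuranishi cobordism the zero set is prescribed. It is also usually far from being a CW-complex. Our contribution is the classification under this constraint, that is, the existence statements in Theorems A--C. I have not found them in the literature.

There are two main steps. Lemma~\ref{le:exact} changes a section whose zero set maps to $Y$ into one whose zero set equals $Y$. Proposition~\ref{prop:back} turns the latter into a Kuranishi cobordism whose ends are exactly the given atlases. For this we need a form of the global chart theorem that is strictly compatible with all coordinate changes, and we prove it directly in \S\ref{ss:pres}. Our use of a closed cover there comes from the construction of Kuranishi structures by Fukaya et al., as described in \cite[\S6.1]{MW}. The transition charts in \S\ref{ss:back} are finite dimensional versions of the sum charts of \cite{MW,MWiso}.

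\smallskip\NI{\bf Scope:}
All atlases are smooth, and we do not treat corners. In the presence of isotropy we prescribe the zero orbispace of a cobordism, whereas \cite{MWiso} prescribes only its coarse space. Theorem~C decides for each orbispace with this coarse space whether it supports a cobordism.

\section{Atlases, models, and cycles}\label{s:def}

Throughout, spaces, subsets, maps and bundles are $G$-invariant or $G$-equivariant, apart from some local choices that are averaged afterwards. Representations are finite dimensional and orthogonal.

We use the following standard facts \cite{Br,Se,Wa}. Every orbit in a $G$-manifold has a neighbourhood that embeds smoothly in a representation. Maps to representations extend from closed subsets. Vector bundles and their isomorphisms extend from compact subsets to neighbourhoods. Over a compact space, vector bundles are homotopy invariant and are quotients of trivial bundles with a representation as fibre. Over a manifold, continuous bundles have smooth structures, and continuous sections can be approximated by smooth ones. Both can be done relative to a closed set near which they are already smooth.

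\subsection{Atlases and cobordisms}\label{ss:atlas}

We recall the definitions of \cite[\S\S5--6]{MW}. A {\bf chart} $\bK=(U,E,s,\psi)$ for $X$ consists of a manifold $U$, a representation $E$, a smooth map $s:U\to E$, and a homeomorphism $\psi$ from $s^{-1}(0)$ to an open set $F\subset X$, the footprint. Its dimension is $\dim U-\dim E$. We use $\psi$ to identify $s^{-1}(0)$ with $F$.

\begin{defn}
A {\bf weak atlas} $\Kk$ of dimension $d$ on $X$, or atlas for short, consists of the following data.
\begin{itemize}
\item A finite open cover $(F_i)$ of $X$.
\item A $d$-dimensional chart $\bK_I$ with footprint $F_I=\bigcap_{i\in I}F_i$ whenever this set is nonempty.
\item For $I\subset J$, a linear injection $\wh\phi_{IJ}:E_I\to E_J$ and an embedding $\phi_{IJ}:U_{IJ}\to U_J$ of an open set $U_{IJ}\subset U_I$ with $U_{IJ}\cap s_I^{-1}(0)=F_J$.
\end{itemize}
We require that $\phi_{IJ}$ is the identity on $F_J$, that $s_J\circ\phi_{IJ}=\wh\phi_{IJ}\circ s_I$, and that the {\bf tangent bundle condition}
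\begin{equation}\label{eq:tbc}
\rd s_J:\ \rT U_J\big/\rd\phi_{IJ}(\rT U_I)\ \overset{\cong}{\longrightarrow}\ E_J\big/\wh\phi_{IJ}(E_I)
\end{equation}
holds along $\phi_{IJ}(U_{IJ})$. For $I\subset J\subset K$ we require the {\bf weak cocycle condition}: $\wh\phi_{JK}\wh\phi_{IJ}=\wh\phi_{IK}$, and $\phi_{JK}\phi_{IJ}=\phi_{IK}$ wherever both sides are defined. The atlas is {\bf additive} if $E_I=\bigoplus_{i\in I}\wh\phi_{iI}(E_i)$ for all $I$.
\end{defn}

We suppress the maps $\wh\phi_{IJ}$, writing $E_I\subset E_J$, and we put $E_\emptyset=0$. Condition \eqref{eq:tbc} is open. Hence, if \eqref{eq:tbc} holds at the zeros and the cocycle condition holds near them, then both can be achieved by shrinking the finitely many sets $U_{IJ}$.

A {\bf collared cobordism} is a compact space $Y$ with disjoint closed subsets $X^0,X^1$ and disjoint open collars $[0,\eps)\times X^0$ and $(1-\eps,1]\times X^1$. We always allow the collars to be narrowed. A {\bf weak Kuranishi cobordism} on $Y$ is an atlas whose charts and coordinate changes have product form over the collars, so that the domains $U_I$ are manifolds with boundary \cite[\S6.2]{MW}. It restricts to atlases on $X^0$ and $X^1$. A {\bf concordance} is a weak Kuranishi cobordism on $[0,1]\times X$.

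\subsection{Models}\label{ss:models}

\begin{defn}
A {\bf model} $M=(W,N,\si)$ for $X$ consists of an open subset $W$ of a representation $V$, a vector bundle $N\to W$, and a continuous section $\si$, together with a homeomorphism $p:\si^{-1}(0)\to X$. We identify models that agree near their zero sets up to a linear isometry of $V$ and an isomorphism of $N$. The {\bf stabilization} of $M$ by a representation $R$ is
$$
M\times R=\bigl(W\times R,\ N\oplus R,\ (w,r)\mapsto(\si(w),r)\bigr).
$$
A model for a cobordism $Y$ is defined in the same way, except that $W$ is open in $[0,1]\times V$ and $p$ takes the zeros in $\{\al\}\times V$ onto $X^\al$ for $\al=0,1$. Its restrictions to $\{\al\}\times V$ are its {\bf ends}.

Two models {\bf stably bound} $Y$ if suitable stabilizations of them are the ends of a model for $Y$. If $Y=[0,1]\times X$ we call them {\bf stably concordant}.
\end{defn}

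Models can be concatenated in the interval direction. Attaching external collars to $Y$ gives a space that is homeomorphic to $Y$, by a homeomorphism which matches the collars near the boundary. So stable concordance is an equivalence relation, and whether two models stably bound $Y$ depends only on their stable concordance classes. Moreover, a bounding model can be taken to have product form near its ends, compatibly with the collars of $Y$.

\subsection{Cycles}\label{ss:cyc}

Fix an embedding of $X$ in a representation $V_0$. The following is a twisted, equivariant version of the otopy theory of Becker and Gottlieb \cite{BG}.

\begin{defn}
A {\bf cycle} in $X$ consists of a representation $R$, a vector bundle $N$ over a neighbourhood $W_0$ of $X$ in $V_0$, and a continuous section $a$ of the pullback of $N$ to an open subset of $W_0\times R$, such that $a^{-1}(0)$ is a compact subset of $X\times R$. Its {\bf type} is the virtual bundle $\eta=(V_0\oplus R)-N|_X$.

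An {\bf otopy} is a section of $N$ over an open subset of $[0,1]\times W_0\times R$ whose zero set is a compact subset of $[0,1]\times X\times R$. Cycles are stabilized in the same way as models. For $\eta$ as above, $\Pi(X,\eta)$ is the direct limit, over representations $R'$, of the sets of otopy classes of cycles with data $(R\oplus R',N\oplus R')$.
\end{defn}

Disjoint union makes $\Pi(X,\eta)$ an abelian group. Every virtual bundle on $X$ is stably isomorphic to the type of a cycle. A stable isomorphism $\eta\cong\eta'$ is an isomorphism $N\oplus R'\oplus R''\cong N'\oplus R\oplus R''$ for some $R''$, and composition with it gives a bijection $\Pi(X,\eta)\cong\Pi(X,\eta')$. The stable automorphisms of $\eta$ up to homotopy form the group $KO_G^{-1}(X)$. If $X\subset Y\subset V_0$, then enlarging the allowed zero set gives a map $\Pi(X,\eta|_X)\to\Pi(Y,\eta)$.

We call two cycles {\bf equivalent} if after stabilization they differ by an otopy and an isomorphism. Here an isomorphism consists of a linear isometry $A$ of $R$ and an isomorphism of $N$. The isometries $A\oplus1$ and $1\oplus A$ of $R\oplus R$ are homotopic, so after stabilization the effect of $A$ is that of a bundle automorphism. Hence equivalence classes of cycles are the same as isomorphism classes of pairs $(\eta,c)$, and they form the right hand side of the bijection in Theorem~A.

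In Theorem~B we use an embedding of the form
\begin{equation}\label{eq:neat}
Y\subset[0,1]\times V_0\subset\R\oplus V_0,\qquad Y\cap(\{\al\}\times V_0)=X^\al,
\end{equation}
and its restrictions to $X^0,X^1$. It is obtained from any embedding by adding an Urysohn function as first coordinate. We denote this coordinate by $\tau$.

\section{From atlases to models and back}\label{s:model}

We first show that near its zero set every atlas arises from one model by adding obstruction spaces to the equation $\si=0$. We then use this description to build Kuranishi cobordisms.

\subsection{Presentations}\label{ss:pres}

Let $\Kk$ be an atlas on $X$. Choose compact sets $C_i\subset F_i$ whose interiors cover $X$, and put
$$
C_I=\bigcap_{i\in I}C_i,\qquad I(x)=\{i\,|\,x\in C_i\}.
$$
Since the $C_i$ are closed, $I(y)\subset I(x)$ for all $y$ near $x$. In this subsection we only use the germ of $\bK_I$ along $C_I$, and we ignore index sets with $C_I=\emptyset$.

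\begin{defn}
A {\bf map} $f:\Kk\to V$ to a representation is a family of smooth maps $f_I$, each defined near $C_I$ in $U_I$, such that $f_J\circ\phi_{IJ}=f_I$ near $C_J$. It is {\bf admissible} if it is injective on $X$ and $\rd_xf_I$ is injective on $\ker\rd_xs_I$ for all $x\in C_I$.

For a Kuranishi cobordism we replace $V$ by $[0,1]\times V$. We then require that the first component of $f$ equals the collar coordinate near the boundary, and takes values in $(0,1)$ away from the boundary.
\end{defn}

\begin{lemma}\label{le:adm}
Every atlas and every Kuranishi cobordism has an admissible map.
\end{lemma}

\begin{proof}
Fix $x$ and put $J=I(x)$. Choose a neighbourhood $O\subset U_J$ of the orbit $Gx$ that contains no point of $C_i$ for $i\notin J$, and a smooth embedding $e$ of $O$ in a representation.

Any smooth map $g$ with compact support in $O$ defines a map on $\Kk$. Its germ at $y\in C_I$ is $g\circ\phi_{IJ}$ if $y\in O$, in which case $I\subset J$, and is zero if $y\notin{\rm supp}\,g$. These germs are compatible by the weak cocycle condition. Apply this to $g=(\be,\be e)$, where $\be$ is a cutoff function equal to $1$ on a neighbourhood $O'$ of $Gx$. The resulting map separates each point of $O'\cap X$ from all other points of $X$, and is an immersion there. Finitely many of the sets $O'$ cover $X$, and the sum of the corresponding maps is admissible.

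For a cobordism, add as first component a suitable function of the collar coordinate that equals $\frac12$ outside the collars.
\end{proof}

\begin{defn}\label{def:pres}
A {\bf presentation} of $\Kk$ consists of sets $C_i$ as above, an admissible map $f$, a smooth vector bundle $N$ over a neighbourhood $W$ of $f(X)$, a smooth section $\si=\si_\emptyset$ of $N$, and smooth maps
$$
\si_I:(w,e)\longmapsto\si_I(w,e)\in N_w,
$$
defined near $f(C_I)\times0$ in $W\times E_I$, such that the following holds.
\begin{enumerate}
\item[(P1)] For $\emptyset\subset I\subset J$, the restriction of $\si_J$ to $W\times E_I$ equals $\si_I$ near $f(C_J)\times0$.
\item[(P2)] For $I\neq\emptyset$, the map $\si_I$ is transverse to the zero section along $f(C_I)\times0$. Moreover, $\ga_I:=(f_I,s_I)$ is a diffeomorphism from a neighbourhood of $C_I$ in $U_I$ to a neighbourhood of $f(C_I)\times0$ in $\si_I^{-1}(0)$.
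\end{enumerate}
\end{defn}

Near $f(C_i)$ we have $\si(w)=0$ exactly if $(w,0)$ lies in the image of $\ga_i$. So after shrinking $W$ we have $\si^{-1}(0)=f(X)$. We call $(W,N,\si)$ the {\bf model of the presentation}.

\begin{prop}\label{prop:pres}
Every admissible map on an atlas or Kuranishi cobordism is part of a presentation.
\end{prop}

\begin{proof}
We use the notation for an atlas. The proof for a cobordism is identical, because then the maps $\ga_I$ are transverse to the boundary.

\step{1}{The normal spaces $\nu_I(x)=(V\oplus E_I)/{\rm im}\,\rd_x\ga_I$ for $x\in C_I$ form a vector bundle $\nu$ over $X$.}

By admissibility, $\ga_I$ is injective on $C_I$ and an immersion there, so it embeds a neighbourhood of $C_I$. For $I\subset J$ we have $\ga_J\circ\phi_{IJ}=\ga_I$ near $C_J$. By \eqref{eq:tbc}, the inclusion $V\oplus E_I\subset V\oplus E_J$ therefore induces an isomorphism $\nu_I\to\nu_J$ near $C_J$. These isomorphisms satisfy the cocycle condition and identify all $\nu_I$ near $x$ with $\nu_{I(x)}$. This proves Step~1.

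Now choose a smooth Euclidean bundle $N$ over a neighbourhood $W$ of $f(X)$ and a continuous isomorphism $\vartheta:\nu\to N|_{f(X)}$.

\step{2}{Local construction.}

Fix $x\in X$ and put $J=I(x)$. Since $\ga_J$ is an embedding near $x$, there is a smooth map $\si^x$ with values in $N$, defined near $(f(x),0)\in W\times E_J$, which vanishes on the image of $\ga_J$ and whose derivative at this point induces $\vartheta(x)$. It need not be equivariant. For $I\subset J$ let $\si^x_I$ be its restriction to $W\times E_I$.

If $W_x$ is a sufficiently small neighbourhood of $f(x)$, then the following holds for every $y\in C_I$ with $f(y)\in W_x$. We have $I\subset J$, the map $\si_I^x\circ\ga_I$ vanishes near $y$, and the derivative of $\si^x_I$ at $(f(y),0)$ induces a map $\vartheta':\nu(y)\to N_{f(y)}$ with
\begin{equation}\label{eq:close}
\|\vartheta'\circ\vartheta(y)^{-1}-1\|\le\tfrac12 .
\end{equation}

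\step{3}{Patching.}

Choose finitely many points $x_k$ and smooth functions $\be_k\geq0$ with compact support in $W_{x_k}$ whose sum is $1$ near $f(X)$. Put
$$
\si_I(w,e)=\sum_k\be_k(w)\,\si_I^{x_k}(w,e).
$$
Here for $I\neq\emptyset$ we omit those $k$ for which ${\rm supp}\,\be_k$ is disjoint from $f(C_I)$. The remaining terms are defined near $f(C_I)\times 0$ by Step~2. Property (P1) holds, since the terms that occur for $I$ but not for $J$ vanish near $f(C_J)$.

The map $\si_I\circ\ga_I$ vanishes near $C_I$. Since the $\si_I^{x_k}$ vanish at $(f(y),0)$, the derivative of $\si_I$ at this point is a convex combination of their derivatives, and so satisfies \eqref{eq:close}. All of these properties are convex and $G$-invariant, so they persist when we average the $\si_I$ over $G$.

By \eqref{eq:close}, $\si_I$ is transverse to zero along $f(C_I)\times0$. Near this set its zero set is a manifold of dimension $\dim U_I$ that contains the image of the embedding $\ga_I$. This proves (P2).
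\end{proof}

\subsection{Uniqueness of the model}

\begin{prop}\label{prop:unique}
\begin{enumerate}
\item[(i)] The models of any two presentations of an atlas are stably concordant.
\item[(ii)] If there is a weak Kuranishi cobordism on $Y$ from $\Kk^0$ to $\Kk^1$, then the models of $\Kk^0$ and $\Kk^1$ stably bound $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
A presentation of a Kuranishi cobordism restricts on $\{\al\}\times V$ to a presentation of the boundary atlas. Indeed, the restricted map is admissible, and $\si_I$ is transverse to zero on the boundary because its zero set is transverse to the boundary. So (ii) follows from (i) and Proposition~\ref{prop:pres}. We prove (i) in three steps.

\step{1}{The claim holds if the two presentations have the same sets $C_i$ and the same map $f$.}

The derivatives of the maps $\si_I$ and $\si_I'$ of the two presentations induce isomorphisms $\vartheta,\vartheta'$ from $\nu$ to $N|_{f(X)}$ and $N'|_{f(X)}$. Approximate $\vartheta\circ\vartheta'^{-1}$ by a smooth isomorphism $N'\to N$. We may then assume that $N'=N$ and that \eqref{eq:close} holds.

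The maps $(1-t)\si_I+t\si_I'$ vanish on the image of $\ga_I$ and are transverse to zero along $[0,1]\times f(C_I)\times0$. So near this compact set their total zero set is $[0,1]\times{\rm im}\,\ga_I$. Hence $(1-t)\si+t\si'$ is a model for $[0,1]\times X$.

\step{2}{The claim holds if the two presentations have the same sets $C_i$.}

Let $f:\Kk\to V$ and $f':\Kk\to V'$ be the two maps. The map $(f,0)$ to $V\oplus V'$ is part of the presentation with maps $(w,v',e)\mapsto(\si_I(w,e),v')$, whose model is the stabilization by $V'$. The same applies to $(0,f')$. The map $(t,(1-t)f,tf')$ is admissible on the product concordance $[0,1]\times\Kk$. By Proposition~\ref{prop:pres} it gives a model for $[0,1]\times X$ whose ends are models of presentations with maps $(f,0)$ and $(0,f')$. Now apply Step~1 at both ends.

\step{3}{The claim holds in general.}

Given two families $(C_i)$ and $(C_i')$, choose a presentation with sets $C_i\cup C_i'$. It restricts to a presentation for either family without changing its model. So Step~2 applies.
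\end{proof}

\subsection{Construction of Kuranishi cobordisms}\label{ss:back}

\begin{lemma}\label{le:smooth}
Every model for $X$ is concordant to one with smooth bundle and section. A model for $Y$ that is smooth and of product form near its ends can be replaced by a smooth one that has the same zero set and agrees with it near the ends.
\end{lemma}

\begin{proof}
Give $N$ a smooth structure and a metric, and let $Z=\si^{-1}(0)$. On $W\less Z$ choose a smooth section $\si'$ with $|\si'-\si|<\frac12|\si|$ that equals $\si$ near the ends. Extended by zero, it is smooth outside a compact set $Z'\subset Z$ that is disjoint from the ends.

Choose cutoff functions $\be_k\ge 0$ with compact support in $W\less Z'$ and no common zero there. If $\eps_k>0$ decreases fast enough, then both $\mu=\sum\eps_k\be_k$ and $\mu\si'$ are smooth on $W$. Modify $\mu$ away from $Z'$, keeping it positive, so that it equals $1$ near the ends. Then $\mu\si'$ is the required section. Every section on the line segment from $\si$ to $\mu\si'$ has zero set $Z$.
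\end{proof}

\begin{prop}\label{prop:back}
\begin{enumerate}
\item[(i)] Every model for $X$ is concordant to the model of an atlas with one chart.
\item[(ii)] If the models of $\Kk^0$ and $\Kk^1$ stably bound $Y$, then there is a weak Kuranishi cobordism on $Y$ from $\Kk^0$ to $\Kk^1$. It is additive if $\Kk^0$ and $\Kk^1$ are.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) we may assume that $(W,N,\si)$ is smooth. After shrinking $W$, there are a representation $E_*$ and a smooth surjective bundle map $\la:W\times E_*\to N$. Then
\begin{equation}\label{eq:one}
U_*=\{(w,e)\in W\times E_*\,|\,\si(w)=\la(w)e\},\qquad s_*(w,e)=e
\end{equation}
is a chart with footprint $X$. The maps $f(w,e)=w$ and $\si_*(w,e)=\si(w)-\la(w)e$ form a presentation of it, whose model is the given one.

For (ii), recall that a stabilization of the model of a presentation is again the model of a presentation. So by \S\ref{ss:models} and Lemma~\ref{le:smooth} there is a smooth model $(\wh W,\wh N,\wh\si)$ for $Y$ whose ends are models of presentations of $\Kk^0,\Kk^1$. We may assume that it has product form for $t\le4\de$ and $t\ge1-4\de$, where $t$ is the interval coordinate and agrees there with the collar coordinate of $Y$. Choose a surjection $\la:\wh W\times E_*\to\wh N$ as above.

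The basic charts of the cobordism will be indexed by those of $\Kk^0$, those of $\Kk^1$, and one further index $*$. The charts coming from the two ends will have disjoint footprints. So we only describe the end $t=0$, using the notation of Definition~\ref{def:pres} for $\Kk^0$.

\step{1}{Construction of the charts.}

Let $F_i'$ be the interior of $C_i$ and $F_I'=\bigcap_{i\in I}F_i'$. Choose open sets $U_I'\subset U_I$ with $U_I'\cap s_I^{-1}(0)=F_I'$. Choose also open sets $O_I\subset W\times E_I$ in the domain of $\si_I$ that meet $f(X^0)\times0$ exactly in $f(F_I')\times0$, and on which $\si_I(w,0)=\si(w)$. Define
\begin{align*}
\wh U_I&=\bigl([0,\de)\times U_I\bigr)\cup\bigl([0,3\de)\times U_I'\bigr),\\
\wh U_*&=\{(t,w,e_*)\,|\,2\de<t<1-2\de,\ \wh\si(t,w)=\la(t,w)e_*\},\\
\wh U_{I\cup*}&=\{(t,w,e,e_*)\,|\,2\de<t<3\de,\ (w,e)\in O_I,\ \si_I(w,e)=\la(t,w)e_*\}.
\end{align*}
The last set is only used if $F_I'\neq\emptyset$. The last two sets are manifolds because $\la$ is surjective. The obstruction spaces are $E_I$, $E_*$, and $E_I\oplus E_*$, and the sections are $s_I$, $e_*$, and $(e,e_*)$. The footprints are
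$$
\bigl([0,\de)\times F_I\bigr)\cup\bigl([0,3\de)\times F_I'\bigr),\qquad
Y\cap\{2\de<t<1-2\de\},\qquad(2\de,3\de)\times F_I' .
$$
The footprints of the basic charts cover $Y$, and the other footprints are their intersections.

\step{2}{Construction of the coordinate changes.}

From $\wh U_I$ to $\wh U_J$ we use ${\rm id}\times\phi_{IJ}$ on the largest possible domain. The coordinate changes with target $\wh U_{J\cup*}$ are
\begin{align*}
\wh U_I\ni(t,u)&\longmapsto(t,f_I(u),s_I(u),0)&&\text{for }\emptyset\neq I\subset J,\\
\wh U_{I\cup*}\ni(t,w,e,e_*)&\longmapsto(t,w,e,e_*)&&\text{for }\emptyset\subset I\subsetneq J,
\end{align*}
together with the evident inclusions of obstruction spaces. By (P1) and (P2), these are embeddings of small neighbourhoods of the zeros over $(2\de,3\de)\times F_J'$, and they intertwine the sections.

Near these zeros, each of the domains involved is identified with the zero set of $\si_J-\la$ on $(2\de,3\de)\times W\times E'$, where $E'\subset E_J\oplus E_*$ is its obstruction space. In each case this zero set is cut out transversely, and the section is the projection to $E'$. This implies \eqref{eq:tbc} at the zeros. Under these identifications all coordinate changes become inclusions, so the cocycle condition holds near the zeros. By the observation in \S\ref{ss:atlas}, both conditions hold once the domains of the coordinate changes with target $\wh U_{J\cup*}$ are small enough. For all other coordinate changes they are inherited from $\Kk^0$.

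The resulting atlas equals $[0,\de)\times\Kk^0$ over the collar $t<\de$. Its new obstruction spaces are $E_I\oplus E_*$, so additivity is preserved.
\end{proof}

\section{From models to the fundamental class}\label{s:class}

It remains to classify models. The difficulty is that an otopy may have any compact subset of $[0,1]\times X\times R$ as its zero set, whereas a concordance must have zero set $[0,1]\times X$.

\subsection{Prescribing the zero set}

We begin by making sections globally defined. Let $a$ be a section of $N$ over an open subset $O$ of a metrizable space $B$, with zero set $Z$ closed in $B$. Choose a function $\chi:B\to[0,1]$ with support in $O$ that equals $1$ near $Z$. Then
\begin{equation}\label{eq:susp}
b(z,u)=\chi(z)\,\bigl(a(z),u\bigr)+(1-\chi(z))\,(0,1)
\end{equation}
is a section of $N\oplus\R$ over all of $B\times\R$. Its zero set is $Z\times0$, and near this set it equals the stabilization of $a$ by $\R$.

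\begin{lemma}\label{le:exact}
\begin{enumerate}
\item[(i)] Every cycle in $X$ is equivalent to one whose zero set is exactly $X\times0$.
\item[(ii)] Let $Y$ be embedded as in \eqref{eq:neat}, and let $N$ be a bundle near $Y$. Let $a$ be a section of $N$ over an open subset of $[0,1]\times V_0\times R$ whose zero set is a compact subset of $Y\times R$. Suppose that for $\al=0,1$ the zeros with $\tau=\al$ form the graph of a map $X^\al\to R$, so that the ends of $a$ are models for $X^\al$. Then these models stably bound $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (ii). Extend the two graph maps to $g^\al:V_0\to R$. Attach to each end the homotopy $a(\al,v,r+s\,g^\al(v))$, $s\in[0,1]$, followed by a constant homotopy, and rescale $\tau$. This does not change the homeomorphism type of $Y$ or the concordance classes of the ends. We may therefore assume that for $\tau\le\eps$ and $\tau\ge1-\eps$ the zero set is exactly $Y\times0$.

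By \eqref{eq:susp} we may stabilize and replace $a$ by a section $b$ over all of $W_0\times R$, where $W_0$ is a neighbourhood of $Y$. Choose $L>0$ such that $|r|<L$ at all zeros of $b$. Choose also continuous nonnegative functions as follows:
\begin{itemize}
\item $\rho$ on $W_0$ vanishes exactly on $Y$;
\item $\kappa(\tau)$ equals $L$ on $[\eps,1-\eps]$ and vanishes outside $(\frac\eps2,1-\frac\eps2)$;
\item $\mu$ on $W_0\times R$ vanishes exactly on $\bigl(Y\cap\{\frac\eps2\le\tau\le1-\frac\eps2\}\bigr)\times0$, and equals $1$ near $\tau=0,1$.
\end{itemize}
For $y=(\tau,v)\in W_0$ and $r\in R$ put $h(y,0)=0$ and
\begin{equation}\label{eq:blow}
h(y,r)=r+\frac{\kappa(\tau)\,r}{|r|+\rho(y)}\quad\text{for }r\ne0,\qquad
\si(y,r)=\mu(y,r)\,b\bigl(y,h(y,r)\bigr).
\end{equation}
The map $h$ is locally bounded, and it is continuous wherever $\mu\neq0$. So $\si$ is continuous. It equals $b$ near the ends, and we claim that its zero set is $Y\times0$.

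If $y\notin Y$, then neither factor of $\si$ vanishes. If $y\in Y$ and $r=0$, then one of them does. Finally suppose that $y\in Y$ and $r\neq0$, so that $\mu\neq0$ and $|h|=|r|+\kappa(\tau)$. For $\tau\in[\eps,1-\eps]$ we have $|h|>L$. For the other values of $\tau$, the section $b(y,\cdot)$ vanishes only at $0$. In both cases $b(y,h)\ne0$. This proves the claim and hence (ii).

For (i), define $b$ as above and use \eqref{eq:blow} with $\kappa\equiv L$ and with $\mu$ vanishing exactly on $X\times0$. Then $\si^{-1}(0)=X\times0$. Replacing $\kappa$ by $s\kappa$ for $s\in[0,1]$ gives a continuous family of sections with zeros in $X\times\{|r|\le L\}$. This is an otopy from $\mu b$ to $\si$. Linear interpolation is an otopy from $b$ to $\mu b$.
\end{proof}

\subsection{Construction and completeness of the fundamental class}\label{ss:main}

Let $M=(W,N,\si)$ be a model for $X\subset V_0$, with $W\subset V$. Extend $p$ to a map $\tilde p:W\to V_0$, and extend $(p^{-1})^*N$ to a bundle $N_0$ near $X$. The pullbacks of $N$ and $N_0$ to $V_0\times W$ agree on the graph $\{(p(w),w)\,|\,\si(w)=0\}$, so we may identify them near this graph. Then
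\begin{equation}\label{eq:c}
c(M):\ (v,w)\longmapsto\bigl(\si(w),\,v-\tilde p(w)\bigr)\in N_0\oplus V_0
\end{equation}
is a cycle in $X$ with $R=V$, whose type is stably $V-N|_X$.

The zero set of $c(M)$ is a graph over $X$, so $c(M)$ is itself a model for $X$. The family $(\si(w),v-s\,\tilde p(w))$, $s\in[0,1]$, shows that
\begin{equation}\label{eq:cM}
c(M)\ \text{ is concordant to }\ M\times V_0 .
\end{equation}

Formula \eqref{eq:c} also applies with a parameter. Given a model for $[0,1]\times X$, replace $p$ by its composite with the projection to $X$. The bundle over the zero set is then pulled back from $X$, and \eqref{eq:c} is an otopy between the cycles of the two ends. Applied to product models, this shows that the class of $c(M)$ does not depend on the extensions chosen. Since $c$ also commutes with stabilization, the class of $c(M)$ depends only on the stable concordance class of $M$.

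\begin{defn}
Let $M$ be the model of a presentation of $\Kk$. The {\bf virtual tangent bundle} $\rT_\Kk$ is the type of $c(M)$, and the {\bf fundamental class} $[\Kk]\in\Pi(X,\rT_\Kk)$ is the class of $c(M)$.
\end{defn}

By Proposition~\ref{prop:unique}\,(i), the pair $(\rT_\Kk,[\Kk])$ is well defined up to isomorphism. By (P2), the restriction of $\rT_\Kk$ to $C_I$ is stably isomorphic to $\rT U_I-E_I$.

\begin{proof}[Proof of Theorem A]
By Propositions~\ref{prop:unique} and~\ref{prop:back}, two atlases are concordant exactly if their models are stably concordant. The concordance can be taken additive if they are, and every model arises up to concordance from a single chart. So it remains to show that $c$ is a bijection from stable concordance classes of models to equivalence classes of cycles.

\step{1}{The map $c$ is injective.}

Suppose that $c(M^0)$ and $c(M^1)$ are equivalent. After stabilizing and applying an isomorphism, there is an otopy between them. It satisfies the hypotheses of Lemma~\ref{le:exact}\,(ii) for $Y=[0,1]\times X$. So $c(M^0)$ and $c(M^1)$ are stably concordant as models. By \eqref{eq:cM}, the same is true of $M^0$ and $M^1$.

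\step{2}{The map $c$ is surjective.}

By Lemma~\ref{le:exact}\,(i) it suffices to consider a cycle $a$ with zero set $X\times0\subset V_0\times R$. This is a model $M$ with $\tilde p(w,r)=w$, so that $c(M)=(a(w,r),v-w)$. The two otopies
$$
\bigl(a(w+s(v-w),r),\,v-w\bigr),\qquad\bigl(a(v,r),\,(1-s)v-w\bigr),\qquad s\in[0,1],
$$
join $c(M)$ to $(a(v,r),-w)$. The latter is isomorphic to the stabilization of $a$ by $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M^\al$ be models of $\Kk^\al$, and embed $Y$ as in \eqref{eq:neat}. By Propositions~\ref{prop:unique} and~\ref{prop:back}, we must show that $M^0,M^1$ stably bound $Y$ exactly if (ii) holds.

Suppose that stabilizations of $M^0,M^1$ are the ends of a model for $Y$. Apply \eqref{eq:c} to this model and the embedding $Y\subset\R\oplus V_0$, treating $t$ as a parameter. The result is an otopy of cycles in $Y$ between stabilizations of $c(M^0)$ and $c(M^1)$. This proves (ii).

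Conversely, assume (ii). After stabilizing the $M^\al$, there are a bundle $N$ near $Y$ and an otopy $(a_t)_{t\in[0,1]}$ of cycles in $Y$ whose ends are isomorphic to $c(M^\al)$. Since $X^\al$ lies in $\{\tau=\al\}$, we may make the choices in \eqref{eq:c} so that near its zeros
$$
a_\al(\tau,v,r)=\bigl(b^\al(v,r),\,\tau-\al\bigr)\in N^\al\oplus\R .
$$
Here $b^\al$ is the cycle of $M^\al$ for the embedding $X^\al\subset V_0$, and $N$ is identified with $N^\al\oplus\R$ near $X^\al$. Use these identifications to extend $N$ to a neighbourhood of
$$
Y^+=([-1,0]\times X^0)\cup Y\cup([1,2]\times X^1)\ \cong\ Y.
$$
Extend the otopy to all $t\in\R$ by
$$
a_t=(b^0,\tau-t)\quad\text{for }t\le0,\qquad a_t=(b^1,\tau-t)\quad\text{for }t\ge1.
$$

Now exchange the roles of the two coordinates: regard $\tau\in[-1,2]$ as the interval coordinate and $t\in\R$ as an additional summand of $R$. The zero set is then a compact subset of $Y^+\times(\R\oplus R)$. For $\tau<0$ the only zeros have $t=\tau$, and the same holds for $\tau>1$. So the two ends are $(b^0,-1-t)$ and $(b^1,2-t)$. Their zero sets are graphs over $X^0$ and $X^1$, and by \eqref{eq:cM} they are stably concordant to $M^0$ and $M^1$. Lemma~\ref{le:exact}\,(ii) now shows that $M^0,M^1$ stably bound $Y$.
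\end{proof}

\subsection{Orientations}\label{ss:or}

An orientation of $\Kk$ is a compatible choice of orientations of the lines $\det(\rd s_I)$; see \cite[\S8.1]{MW}. Given a presentation, both $\bK_I$ and the model map by coordinate changes into the chart with domain near $f(C_I)\times 0$ in $W\times E_I$ and section $(\si_I(w,e),e)$. This identifies $\det(\rd s_I)$ over the zero set with $\det(V-N)$. So an orientation of $\Kk$ orients its model.

Orientations of models are transported by stabilizations and concordances, and we orient $c(M)$ by \eqref{eq:cM}. All the constructions above then carry orientations along, with three points to note.

In Proposition~\ref{prop:back}, the charts $\wh U_I$ are oriented by $\Kk^\al$. An orientation of the model for $Y$ orients the other charts near their zero sets, and we shrink their domains and the new coordinate changes accordingly. In Step~2 of the proof of Theorem~A, the orientations of the model $M$ correspond bijectively to those of the cycle $a$, so every oriented cycle is reached. In the proof of Theorem~B, the two ends are treated by the same formula, so any sign is common to both and is removed by reversing the orientation of the cobordism. This proves the oriented versions of Theorems~A and~B.

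\section{Atlases with isotropy}\label{s:iso}

We now prove Theorem~C by passing to frame bundles. Section~\ref{s:class} only concerns models, so we need only extend Propositions~\ref{prop:pres}, \ref{prop:unique}, and~\ref{prop:back}.

\subsection{Zero orbispaces and frame bundles}

In a weak atlas with isotropy \cite{MWiso}, a product $\Ga_I=\prod_{i\in I}\Ga_i$ of finite groups acts on $U_I$ and on $E_I=\prod_{i\in I}E_i$. The section $s_I$ is equivariant, and the footprint is $s_I^{-1}(0)/\Ga_I$. For $I\subset J$, the coordinate change consists of a $\Ga_J$-invariant submanifold $\wt U_{IJ}\subset U_J$ and an equivariant map $\rho_{IJ}:\wt U_{IJ}\to U_I$ with the following properties.
\begin{itemize}
\item $\wt U_{IJ}$ is an open neighbourhood of $s_J^{-1}(0)$ in $s_J^{-1}(E_I)$, and $\rd s_J$ identifies its normal bundle with $E_J/E_I$.
\item $\Ga_{J\less I}$ acts freely on $\wt U_{IJ}$, and $\rho_{IJ}$ identifies the quotient with an open subset of $U_I$, compatibly with the sections and footprint maps.
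\item $\rho_{IK}=\rho_{IJ}\circ\rho_{JK}$ wherever both sides are defined.
\end{itemize}

The quotients $[s_I^{-1}(0)/\Ga_I]$ glue to a compact, separated orbispace. A Hermitian vector bundle $B$ on it is a family of $\Ga_I$-equivariant Hermitian bundles over the sets $s_I^{-1}(0)$, with compatible isomorphisms that cover the maps $\rho_{IJ}$. We use the following special case of \cite[Theorem~1.1]{P2}.

\MS\NI{\it Every compact, separated orbispace has a complex vector bundle of some rank $n>0$ on whose fibres all isotropy groups act faithfully.}\MS

Let $X_I\to s_I^{-1}(0)$ be the unitary frame bundle of such a bundle $B$. Then $\Ga_I$ acts freely on $X_I$. The quotients $X_I/\Ga_I$ glue to a compact space $X$ on which $G=U(n)$ acts with finite stabilizers, and the zero orbispace is $[X/G]$. By an {\bf atlas on $[X/G]$} we mean an atlas with isotropy, together with such a bundle $B$ and an identification of its frame space with $X$. Cobordisms on $[Y/G]$ are defined in the same way. Thus every atlas or cobordism of \cite{MWiso} is of this form.

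Choose compact sets $C_i$ as in \S\ref{ss:pres}. We use the same letters for their preimages in $X$ and in the zero sets. A {\bf smoothing} of $B$ consists of smooth $\Ga_I$-equivariant Hermitian bundles near $C_I\subset U_I$, compatible smooth isomorphisms that cover the $\rho_{IJ}$ near $C_J$, and an isomorphism of the restriction to the zero set with $B$.

\begin{lemma}\label{le:frames}
Smoothings exist. Any two are related by a smooth isomorphism whose restriction to the zero set is arbitrarily close to the identity of $B$.
\end{lemma}

\begin{proof}
Near a point $x$, any $\Ga_{I(x)}$-equivariant object on $U_{I(x)}$ descends along the maps $\rho_{I\,I(x)}$ to a compatible family on all relevant charts. As in Lemma~\ref{le:adm}, this gives smooth partitions of unity. It also gives local smoothings, since $B$ is locally the product bundle with a representation of the stabilizer as fibre.

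Given two smoothings near a compact set, we can locally approximate the identity of $B$ by smooth equivariant bundle maps between them. Patch these by a partition of unity and take the unitary part of the result. This proves the second claim, over any compact subset.

For the first, cover the coarse space by finitely many compact sets near which smoothings exist, and glue these smoothings one at a time by such isomorphisms. The glued bundle is still isomorphic to $B$ over the zero set, because a gluing map close to the identity is homotopic to it.
\end{proof}

\subsection{Presentations and cobordisms with isotropy}

\begin{proof}[Proof of Theorem C]
We extend the three propositions in turn.

\step{1}{An atlas or cobordism with isotropy has a presentation and a model.}

Choose a smoothing and let $Q_I\to U_I$ be its frame bundles. Near the zero set, $\Ga_I$ acts freely on $Q_I$. So $Q_I/\Ga_I$ is a $G$-manifold with the flat obstruction bundle $Q_I\times_{\Ga_I}E_I$, and $s_I$ induces a section of this bundle whose zero set is open in $X$. The inverses of the maps induced by $\rho_{IJ}$ are embeddings that satisfy \eqref{eq:tbc} and the cocycle condition near the sets $C_J$. So along the $C_I$ we have an equivariant atlas on $X$ of dimension $d+\dim G$, except that the obstruction bundles are flat rather than constant. Lemma~\ref{le:adm} gives an admissible map $f$ to a representation $V$.

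The equivariant principal $\Ga_i$-bundle $X_i$ extends from $f(C_i)$ to an equivariant principal $\Ga_i$-bundle $\wt W_i$ over a neighbourhood in $V$. The extension is unique as a germ, because $\Ga_i$ is discrete. After shrinking it, $G$ acts freely on $\wt W_i$. Let $\wt W_I$ be the fibre product of the $\wt W_i$ for $i\in I$. By uniqueness, the identification of $X_I$ with $\wt W_I$ over $C_I$ extends to a lift $\tilde f_I:Q_I\to\wt W_I$ of $f_I$, and these lifts are compatible with the $\rho_{IJ}$.

We define a presentation as in Definition~\ref{def:pres}, except that $\si_I$ is now a $\Ga_I$-invariant map $\wt W_I\times E_I\to N$ and $\ga_I=(\tilde f_I,s_I)$ is defined on $Q_I$. Over a small ball in $V$ we can trivialize the coverings $\wt W_i$, and then this is exactly the earlier definition. So Steps~1 and~2 of the proof of Proposition~\ref{prop:pres} apply unchanged. Step~3 uses only functions on $V$ and averaging over $G$, so it applies as well.

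\step{2}{Proposition~\ref{prop:unique} holds.}

For a fixed smoothing the proof is unchanged. By Lemma~\ref{le:frames}, a different smoothing gives isomorphic data, in which the identification of the zero set with $X$ is altered by an automorphism of $B$ close to the identity. A path from this automorphism to the identity gives an equivariant isotopy of $X$, and hence a concordance between the two models. Finally, a smoothing on a cobordism restricts to smoothings on its boundary.

\step{3}{Proposition~\ref{prop:back} holds, with several charts in place of the chart $*$.}

Take a smooth model $(\wh W,\wh N,\wh\si)$ for $Y$ as in the proof of that proposition. Each zero $y_a$ has a finite stabilizer $\Ga_a$. By the slice theorem it has a neighbourhood $G\times_{\Ga_a}S_a$ that is covered by the principal $\Ga_a$-bundle $\wt W_a=G\times S_a$. Let $E_a=\wh N_{y_a}$, with its $\Ga_a$-action and the trivial $G$-action. An equivariant trivialization of $\wh N$ over the slice $S_a$ gives a $\Ga_a$-invariant, $G$-equivariant map $\la_a:\wt W_a\times E_a\to\wh N$ that is an isomorphism on fibres. Choose finitely many such neighbourhoods within $\{2\de<t<1-2\de\}$ that cover $Y\cap\{3\de\le t\le1-3\de\}$.

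Define the charts $\wh U_I$ as before. Now let $A$ be a nonempty set of the new indices, and let $I$ be either empty or an index set of one of the two ends. Let $\wt W_{I\cup A}$ be the fibre product of the corresponding coverings. If the footprints have a common point, put
$$
\wh U_{I\cup A}=\Bigl\{(z,e_I,e_A)\in\wt W_{I\cup A}\times E_I\times E_A\ \Big|\ \si_I(z,e_I)=\sum_{a\in A}\la_a(z)e_a\Bigr\}\Big/G .
$$
Here $\si_\emptyset=\wh\si$, and for $I\neq\emptyset$ we restrict $t$ and $(z,e_I)$ as in the definition of $\wh U_{I\cup*}$. The equation is transverse because each $\la_a$ is surjective, and $G$ acts freely. So $\wh U_{I\cup A}$ is a manifold with an action of $\Ga_I\times\Ga_A$ and the section $(e_I,e_A)$.

For $I\cup A\subset J\cup A'$ with $A'\neq\emptyset$, consider the locus in $\wh U_{J\cup A'}$ on which the components of the section outside $I\cup A$ vanish. On a small neighbourhood of the zeros in this locus, define $\rho$ by forgetting the corresponding factors of the fibre product. If $A=\emptyset$, we compose this with the identification $\si_I^{-1}(0)/G\cong Q_I/G=U_I$ given by (P2). Since $G$ acts freely on each $\wt W_i$ and $\wt W_a$, the map $\rho$ is the quotient by a free action of the forgotten groups. The condition on normal bundles and the cocycle condition follow as in Step~2 of Proposition~\ref{prop:back}.

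This gives a cobordism from $\Kk^0$ to $\Kk^1$. The quotient maps by $G$ are frame bundles over the new charts, and they identify its zero orbispace with $[Y/G]$. Given a smooth model for $X$, the charts with $I=\emptyset$ alone form an atlas on $[X/G]$. The maps $\si-\sum_{a\in A}\la_a$ form a presentation of it with the given model.

\smallskip
The proofs in \S\ref{ss:main} now apply without change.
\end{proof}

\section{Steenrod homotopy and examples}\label{s:ex}

In this section $G$ is trivial and all atlases have trivial isotropy.

\subsection{The Milnor sequence}

Let $\eta=(V_0\oplus R)-N$ have rank $d$. Choose open neighbourhoods $P_k$ of $X$ in $W_0$ with compact closures, such that $\overline P_{k+1}\subset P_k$ and $\bigcap_kP_k=X$. Let $\Omega_i(P_k;\eta)=\pi_i(P_k^{-\eta})$ be the bordism group of closed manifolds $q:M\to P_k$ with a stable isomorphism $\rT M\cong q^*\eta\oplus\R^i$. The following is the exact sequence familiar from Steenrod homology \cite{Mi,KKS}.

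\begin{prop}\label{prop:milnor}
There is an exact sequence
$$
0\to{\textstyle\varprojlim^1_k}\,\Omega_1(P_k;\eta)\to\Pi(X,\eta)\to{\textstyle\varprojlim_k}\,\Omega_0(P_k;\eta)\to0.
$$
If $X$ is a finite complex, then $\Pi(X,\eta)=\pi_0(X^{-\eta})$.
\end{prop}

\begin{proof}
Write $P_t=P_{\lfloor t\rfloor}$. A {\it telescope} is an otopy $(a_t)$ with parameter $t\in[1,\infty)$ whose zero set is proper over $[1,\infty)$, such that the zeros of $a_t$ lie in $P_t\times R$. By the Pontryagin--Thom construction, otopy classes of sections with compact zero set in $P_k\times R$ form the group $\Omega_0(P_k;\eta)$, and classes of self-otopies form $\Omega_1(P_k;\eta)$. This holds as soon as $\dim R$ exceeds a bound that is independent of $k$. So the homotopy classes of telescopes fit into the stated sequence, which is the Milnor sequence of a homotopy inverse limit.

It remains to show that regarding a cycle as a constant telescope is a bijection after stabilization. Given a telescope, apply \eqref{eq:susp} and a $t$-dependent rescaling of $R$. This gives sections $b_t$ over all of $W_0\times R$ with zeros in $P_t\times D$, where $D$ is the open unit ball. On the complement of $X\times\overline D$ choose a continuous function $u\ge1$ such that $(w,r)\notin P_{u(w,r)}\times D$. This is possible by a partition of unity, since the condition persists when $u$ is increased. Choose a continuous function $\mu\geq0$ with zero set $X\times\overline D$, and write $\bar b=b/\max(1,|b|)$. Then
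$$
b'(w,r)=\mu(w,r)\,\bar b_{u(w,r)}(w,r)
$$
extends by zero to a cycle in $X$.

Consider the family $\mu\,\bar b_{(1-s)t+su}$ for $s\in[0,1]$. Its zeros lie in $X\times\overline D$ or in the zero sets of the $b_{t'}$ with $t'\ge t$. So it is a homotopy of telescopes from $\mu\bar b_t$ to the constant telescope $b'$. Moreover, $\mu\bar b_t$ is linearly homotopic to $b_t$. This proves surjectivity. If $b_t=b$ is constant, then $b'$ is linearly otopic to $b$. So the same construction with a parameter proves injectivity.

If $X$ is a finite complex, then the system $(P_k)$ is pro-homotopy equivalent to $X$. This gives the last claim.
\end{proof}

\begin{rmk}\label{rmk:MW}
For an oriented atlas, Proposition~\ref{prop:milnor} gives maps
$$
\Pi(X,\rT_\Kk)\to\Omega_0(P_1;\rT_\Kk)\to\Omega_d^{SO},\qquad
\Pi(X,\rT_\Kk)\to{\textstyle\varprojlim}\,H_d(P_k;\Q)=\check H_d(X;\Q).
$$
If $\Kk$ is additive, they take $[\Kk]$ to the VMC and VFC of \cite{MW}. Indeed, by Theorem~A and \cite[Theorem~B]{MW} it suffices to check this for the single chart \eqref{eq:one}. There we may perturb $s_*$ by a small regular value $e_0$, and the perturbed zero set is the zero set of the transverse perturbation $\si-\la e_0$ of $\si$. For nonadditive atlases we take these images as the definition of the VMC and VFC. \er
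\end{rmk}

\subsection{Three classifications}

\begin{proof}[Proof of Corollary D]
We use the oriented version of Theorem~A.

(i) A point has a unique oriented virtual bundle $\eta$ of rank $d$ up to isomorphism. Its oriented stable automorphisms are all homotopic to the identity, and $\Pi({\rm pt},\eta)=\pi_d^s$. For $d>0$ the VFC lies in a trivial group. The VMC is then represented by a framed manifold, whose characteristic numbers vanish, so it is an oriented boundary.

(ii) By Proposition~\ref{prop:milnor} and Remark~\ref{rmk:MW}, the classes in question correspond to isomorphism classes of pairs $(\eta,c)$, where $\eta$ is oriented of rank $d$ and the Hurewicz and Thom maps take $c\in\pi_0(X^{-\eta})$ to $[X]$. Here we use that $H_d(X;\Z)$ injects into $H_d(X;\Q)$. These pairs are by definition the normal invariants of $X$. They exist exactly if the Spivak fibration has a vector bundle reduction, and are then in bijection with $[X,{\rm G/O}]$; see \cite[Chapter~9]{Ra}.

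(iii) Take $\eta=0$, and let the $P_k\subset\R^3$ be solid tori, each winding twice around the previous one. Then $\Omega_1(P_k;0)=\Z\oplus\Z/2$, and the bonding maps are multiplication by $2$ on the first summand and the identity on the second. So the $\varprojlim^1$ term is the quotient of the $2$-adic integers by $\Z$, which has the cardinality of the continuum. All its elements have vanishing VMC and VFC by Remark~\ref{rmk:MW}. The group $KO^{-1}(X)=\varinjlim KO^{-1}(P_k)$ is countable, so these elements lie in continuum many orbits.
\end{proof}

\begin{rmk}
Since $\pi_2({\rm G/O})=\Z/2$, there are exactly two oriented concordance classes of $2$-dimensional atlases on $S^2$ with VFC equal to $[S^2]$. Both have vanishing VMC, and only one contains the atlas given by the smooth structure of $S^2$. In the other direction, there are oriented Poincar\'e complexes whose Spivak fibration has no vector bundle reduction \cite{GS}. Such a complex carries atlases of every dimension, but its fundamental class is the VFC of none of them. \er
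\end{rmk}

\end{document}
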